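\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\En{\mathcal{E}_n}
\newcommand\eps{\varepsilon}
\newcommand\sdiff{\mathbin{\triangle}}
\newcommand\id{\mathbbm{1}}
\newcommand\Npar{N_{\mathrm{par}}}
\newcommand\Ndil{N_{\mathrm{dil}}}

\title{Random Boundary Translates in Minkowski Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a set $A$ in $\R^d$ and add to it $n$ random points from a shell of given width around a second set~$B$. For given volumes of $A$ and $B$, which shapes make the expected volume of the sum smallest? Balister, Bollob\'as, Leader and Tiba asked this for parallel shells and for dilation shells. We show that for all large $n$ the minimizers are exactly balls in the first case and homothetic ellipsoids in the second. Here $A$ is convex, or connected with a lower density bound; $B$ is any compact set in the first case and a centred convex body in the second. Both statements can fail for small~$n$. With no restriction on the sets, we solve the dilation problem for every $n$: an optimal $B$ is then an infinite union of balls.
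\end{abstract}

\maketitle

\section{Introduction}

For sets $A$ and $N$ of finite positive measure in $\R^d$, let $\En(A,N)$ be the expected volume of $A+\{x_1,\dots,x_n\}$, where the $x_i$ are independent and uniform in~$N$. Write $X^*$ for the closed ball centred at the origin with the same volume as~$X$. Balister, Bollob\'as, Leader and Tiba~\cite{BBLT} proved that
\begin{equation}\label{e:BBLT}
 \En(A,N)\ge\En(A^*,N^*)
\end{equation}
for every~$n$. This is a finite form of the Brunn--Minkowski inequality (see~\cite{Gard}), which it gives back as $n\to\infty$. But points deep inside a set contribute little to a sumset. What happens if we sample only near the boundary?

This is the first open problem in~\cite{BBLT}, where it is posed in two forms. Fix $\eps>0$ and let $D$ be the closed unit ball. The points are to be chosen from the \emph{parallel shell} or the \emph{dilation shell} of a set $B$, namely
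\[
 \Npar(B)=(B+\eps D)\setminus B\qquad\text{or}\qquad\Ndil(B)=(1+\eps)B\setminus B,
\]
and the volumes of $A$ and $B$ are prescribed. Rearrangement does not answer the question directly, because it turns a spherical shell into a solid ball. Indeed, we shall see that balls are not always best. Our main results say that they are exactly best as soon as $n$ is large.

We need a mild condition on~$A$. Given $\kappa>0$ and a convex body $K$ with the origin in its interior, call a compact set $A$ \emph{$\kappa$-thick with respect to $K$} if it is connected and $|A\cap(x+rK)|\ge\kappa r^d$ for all $x\in A$ and $0<r\le1$. For instance, the closure of a bounded Lipschitz domain is $\kappa$-thick for some~$\kappa$.

\begin{thm}\label{main_par}
 Let $d\ge2$ and $a,b,\eps,\kappa>0$. There is an $n_0$ such that the following holds for all $n\ge n_0$. Let $B$ be a compact set in $\R^d$ of volume~$b$, and let $A$ be a set of volume $a$ that is either a convex body or $\kappa$-thick with respect to~$D$. Then
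 \begin{equation}\label{e:par}
  \En(A,\Npar(B))\ge\En(A^*,\Npar(B^*)),
 \end{equation}
 with equality if and only if $A$ and $B$ are balls.
\end{thm}

The dilation problem is invariant under volume-preserving linear maps, so it has more minimizers.

\begin{thm}\label{main_dil}
 Let $d\ge2$ and $a,b,\eps,\kappa>0$. There is an $n_0$ such that the following holds for all $n\ge n_0$. Let $B$ be a convex body in $\R^d$ of volume $b$ with centroid at the origin, and let $A$ be a set of volume $a$ that is either a convex body or $\kappa$-thick with respect to~$B$. Then
 \begin{equation}\label{e:dil}
  \En(A,\Ndil(B))\ge\En(A^*,\Ndil(B^*)),
 \end{equation}
 with equality if and only if $A$ and $B$ are homothetic ellipsoids.
\end{thm}

Note that $n_0$ does not depend on the sets, and that there is no condition on the ratio $a/b$. In particular, the optimal sumset may have a hole in the middle. In contrast to~\eqref{e:BBLT}, the restriction on $n$ cannot be dropped, and nor can the centring in Theorem~\ref{main_dil}.

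\begin{thm}\label{examples}
 Let $d\ge2$ and $b>0$.
 \begin{enumerate}
  \item[(i)] Given $n\ge2$ and $a>0$, for every small enough $\eps$ the inequality \eqref{e:par} fails with $A$ a ball and $B$ a suitable compact set.
  \item[(ii)] Given $n\ge2$, there are $a,\eps>0$ for which \eqref{e:dil} fails with $A$ a box and $B$ a centred cube.
  \item[(iii)] Given $a,\eps>0$, for every large enough $n$ the inequality \eqref{e:dil} fails with $A$ a suitable convex body and $B$ a cone with apex at the origin.
 \end{enumerate}
\end{thm}

If we allow arbitrary sets, the dilation problem can be solved for every $n$, but for a different reason: the shell itself can be a ball.

\begin{thm}\label{unrestricted}
 Let $d\ge2$, $n\ge1$ and $a,b,\eps>0$. The minimum of $\En(A,\Ndil(B))$ over all measurable $A$ and $B$ of volumes $a$ and $b$ is $\En(A^*,U)$, where $U$ is a ball of volume $((1+\eps)^d-1)b$. It is attained with $A$ a ball and $B$ the closure of a union of disjoint balls. For $n\ge2$ it is strictly less than $\En(A^*,\Ndil(B^*))$.
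\end{thm}

Inequalities of the type \eqref{e:BBLT} for random convex hulls go back at least to Groemer~\cite{Gro}; see Paouris and Pivovarov~\cite{PP} for a survey. For random points on the boundary of a convex body there are precise asymptotics, notably those of Sch\"utt and Werner~\cite{SW}. Minkowski sums of entire boundaries were studied by Fradelizi, L\'angi and Zvavitch~\cite{FLZ} and by Artstein-Avidan, Falah and Slomka~\cite{AFS}. We know of no earlier determination of the minimizers in either shell problem.

Our approach is as follows. Write the shell as $B'\setminus B$. A translate of $-A$ can avoid it by lying outside $B'$ or by lying inside~$B$. We split the expectation into a term for each possibility, and it turns out that the Riesz--Sobolev inequality moves both terms in the right direction. What is left over comes from translates that straddle the shell, and its contribution has no helpful sign. However, it is exponentially small in $n$, and it is stationary to second order at the balls. The gain in the first term, given by Christ's stability theorem~\cite{Chr}, is also exponentially small, but with a better exponent. So the gain wins, however close to balls the sets may be. The idea of bringing Christ's theorem to bear on $\En$ comes from~\cite{BBLT}.

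We should say what we do not prove. Theorems~\ref{main_par} and~\ref{main_dil} leave out disconnected sets~$A$, and our $n_0$ is not explicit. For sampling from the boundary itself, the limit $\eps\to0$, we obtain only a weaker statement in which $n_0$ depends on the sets.

The paper is organized as follows. Section~\ref{s:stab} collects the stability estimates, and Section~\ref{s:tool} contains our main tool. We derive Theorem~\ref{main_dil} in Section~\ref{s:dil} and Theorem~\ref{main_par} in Section~\ref{s:par}. Theorems~\ref{examples} and~\ref{unrestricted} are proved in Section~\ref{s:ex}, where we also show that discs are not optimal in the random interval problem of~\cite{BBLT}. Section~\ref{s:cone} treats the limit $\eps\to0$, and we end with some open problems.

Throughout, $d\ge2$. The letters $c$ and $C$ denote positive constants, which may change from line to line. They depend on the parameters of the statement at hand, but not on $n$ or on the sets. We write $r_X$ for the radius of $X^*$, and $h(r)$ for the value of a radial function $h$ on the sphere of radius~$r$. We often use the formula
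\begin{equation}\label{e:formula}
 \En(A,N)=\int_{\R^d}1-\Big(1-\frac{\id_A*\id_N(z)}{|N|}\Big)^n\,dz,
\end{equation}
whose integrand is the probability that $z$ is covered.

\section{Stability estimates}\label{s:stab}

In this section we fix $0<\tau<v_0<v_1$, and $X$ and $Y$ are measurable sets with volumes in $[v_0,v_1]$. We measure the distance from $X$ to $X^*$ in two ways:
\[
 \delta(X)=|X\sdiff X^*|,\qquad Q(X)=\int_{X\sdiff X^*}\min\big(1,\big||x|-r_X\big|\big)\,dx.
\]
For $t<1$, the set on which this integrand is at most $t$ has measure at most~$Ct$. Hence
\begin{equation}\label{e:Qdelta}
 c\,\delta(X)^2\le Q(X)\le\delta(X).
\end{equation}
If $h$ is radial, bounded by $K$ and $K$-Lipschitz, then subtracting the constant $h(r_X)$ gives
\begin{equation}\label{e:radial}
 \Big|\int(\id_X-\id_{X^*})h\Big|\le2KQ(X).
\end{equation}

Let $\varphi=\id_X*\id_Y$ and $\varphi^*=\id_{X^*}*\id_{Y^*}$. These have the same integral, so for $s>0$ we may define
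\[
 \Delta_s(X,Y)=\int(\varphi^*-s)_+-\int(\varphi-s)_+=\int\min(\varphi,s)-\int\min(\varphi^*,s).
\]
The Riesz--Sobolev inequality~\cite{Riesz} implies that $\Delta_s\ge0$; see~\cite[Theorem~3]{Chr}. Suppose that $F$ is $C^2$ on $[0,T]$, where $T\ge\min(|X|,|Y|)$, and that $F(0)=0$. Then $F(t)=F'(0)t+\int_0^TF''(s)(t-s)_+\,ds$, and so
\begin{equation}\label{e:layer}
 \int F(\varphi^*)-\int F(\varphi)=\int_0^TF''(s)\Delta_s(X,Y)\,ds.
\end{equation}
Put $\Delta(X,Y)=\min_{\tau/2\le s\le\tau}\Delta_s(X,Y)$. This is unchanged if we translate either set, or apply a volume-preserving linear map to both.

We rely on two known results, the first due to Christ and the second to Figalli, Maggi and Mooney.

\begin{thm}[{\cite[Theorem~4]{Chr}}]\label{Christ}
 There are a volume-preserving linear map $M$ and points $x,y$ such that
 \[
  |X\sdiff(MX^*+x)|+|Y\sdiff(MY^*+y)|\le C\Delta(X,Y)^{1/2},
 \]
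 where $C$ depends only on $d$, $\tau$, $v_0$ and $v_1$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.1]{FMM}}]\label{FMM}
 For every compact set $B$ of volume $b>0$ there is a point $y$ such that
 \[
  |B\sdiff(B^*+y)|^2\le C\big(|B+\eps D|-|B^*+\eps D|\big),
 \]
 where $C$ depends only on $d$, $b$ and $\eps$.
\end{thm}

These control $\delta^2$, whereas we need to control the larger quantity~$Q$. The next lemma bridges the gap, by the linearization used in~\cite[Section~5]{Chr}.

\begin{lem}\label{upgrade}
 We have $Q(X)+Q(Y)\le C\big(\Delta(X,Y)+\delta(X)^2+\delta(Y)^2\big)$.
\end{lem}
\begin{proof}
Let $\delta=\delta(X)+\delta(Y)$. By \eqref{e:Qdelta} we may assume that $\delta$ is smaller than any given constant. Choose $s\in[\tau/2,\tau]$ with $\Delta_s=\Delta$, and let $\rho$ be the radius at which $\varphi^*=s$. Since $0<\tau<v_0$, the numbers $r_X$, $r_Y$ and $\rho$ satisfy the strict triangle inequalities, uniformly by compactness.

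The convolution of two centred balls, of radii $r$ and $r'$, is radial and non-increasing, with a continuous negative derivative on $(|r-r'|,r+r')$. Thus, with $g=\id_{\rho D}*\id_{Y^*}$,
\[
 |\varphi^*(r)-s|\ge c\min(1,|r-\rho|)\quad\text{and}\quad|g(r)-g(r_X)|\ge c\min(1,|r-r_X|).
\]
By the first estimate, $\{|\varphi^*-s|\le\delta\}$ has measure at most~$C\delta$. Also $|\varphi-\varphi^*|\le\delta$ everywhere. Integrating the inequality $(t+h)_+\le t_++h\id_{t>0}+|h|\id_{|t|\le|h|}$ with $t=\varphi^*-s$ and $h=\varphi-\varphi^*$, we obtain
\[
 -\Delta\le\int_{\rho D}(\varphi-\varphi^*)+C\delta^2.
\]
With $f_X=\id_X-\id_{X^*}$ and $f_Y=\id_Y-\id_{Y^*}$ we have $\varphi-\varphi^*=f_X*\id_{Y^*}+\id_{X^*}*f_Y+f_X*f_Y$. The integral over $\rho D$ of the first term is
\[
 \int f_X\,g=-\int_{X\sdiff X^*}|g-g(r_X)|\le-cQ(X).
\]
In the same way the second term contributes at most $-cQ(Y)$, and the third contributes at most~$\delta^2$. The lemma follows.
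\end{proof}

\section{The main tool}\label{s:tool}

Let $B\subseteq B'$ and $p>0$. We call the triple $(A,B,B')$ \emph{$p$-separated} if, for every $z$,
\[
 |(z-A)\cap B|>0\ \text{ and }\ |(z-A)\setminus B'|>0\quad\text{imply}\quad|(z-A)\cap(B'\setminus B)|\ge p.
\]
This property survives translating $A$, translating $B$ and $B'$ together, and applying a volume-preserving linear map to all three sets.

\begin{prop}\label{main_tool}
 Let $0<p<v_0<v_1$, and define $\Delta$ using $\tau=p/4$. There is a sequence $\omega_n\to0$, depending only on $d$, $p$, $v_0$ and $v_1$, with the following property. Let $A$ and $B\subseteq B'$ be measurable, with $|A|,|B|,|B'|,|B'\setminus B|\in[v_0,v_1]$, and suppose that $(A,B,B')$ and $(A^*,B^*,B'^*)$ are both $p$-separated. Then for each $n\ge3$ there is a $w\in(0,\omega_n]$ such that
 \[
  \En(A,B'\setminus B)-\En(A^*,B'^*\setminus B^*)\ge w\Big(\Delta(A,B')-\omega_n\big(Q(A)+Q(B)+Q(B')\big)\Big).
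 \]
\end{prop}
\begin{proof}
Write $a=|A|$, $m=|B'\setminus B|$ and $\Psi(t)=(1-t/m)_+^n$; this function is convex and~$C^2$. Let
\[
 u=\id_A*\id_{B'},\qquad v=\id_A*\id_B,
\]
and let $u^*,v^*$ be the corresponding functions for the three balls. Both $(u,v)$ and $(u^*,v^*)$ take values in the triangle $\mathcal T=\{(x,y):0\le y\le x\le a\}$. By \eqref{e:formula}, $\En(A,B'\setminus B)=\int1-\Psi(u-v)$. On $\mathcal T$ we have the identity
\begin{equation}\label{e:split}
 1-\Psi(x-y)=\big(1-\Psi(x)\big)-\big(\Psi(a-y)-\Psi(a)\big)-G(x,y),
\end{equation}
where
\[
 G(x,y)=\Psi(x-y)-\Psi(x)-\Psi(a-y)+\Psi(a).
\]
We compare the three terms of \eqref{e:split} in turn.

For the first, \eqref{e:layer} with $F=\Psi-1$ gives
\begin{equation}\label{e:outer}
 \int\big(1-\Psi(u)\big)-\int\big(1-\Psi(u^*)\big)\ge w\,\Delta(A,B'),\qquad\text{where }w=\int_{p/8}^{p/4}\Psi''(s)\,ds.
\end{equation}
Note that
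\begin{equation}\label{e:w}
 cn^2\Big(1-\frac p{4m}\Big)^{n-2}\le w\le Cn^2\Big(1-\frac p{8v_1}\Big)^{n-2}.
\end{equation}

For the second, $F(y)=\Psi(a-y)-\Psi(a)$ is convex on $[0,a]$ and vanishes at~$0$. So \eqref{e:layer} gives
\begin{equation}\label{e:inner}
 \int\big(\Psi(a-v)-\Psi(a)\big)\le\int\big(\Psi(a-v^*)-\Psi(a)\big).
\end{equation}

We turn to the third term. The function $G$ vanishes when $y=0$ and when $x=a$. Separation says precisely that at each point either $v=0$, or $u=a$, or $u-v\ge p$, and likewise for $u^*$ and~$v^*$. Fix a smooth function $\chi$ that is $0$ on $(-\infty,p/2]$ and $1$ on $[p,\infty)$, and put $H(x,y)=\chi(x-y)G(x,y)$. Then
\[
 G(u,v)=H(u,v)\qquad\text{and}\qquad G(u^*,v^*)=H(u^*,v^*)
\]
everywhere. On $\mathcal T$, all four arguments of $\Psi$ in the definition of $G$ are at least $x-y$. Hence $H$ and its derivatives of order at most two are bounded on the whole of $\mathcal T$ by
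\[
 K=Cn^2\Big(1-\frac p{2m}\Big)^{n-2}.
\]

Let $h_1$ and $h_2$ be the two partial derivatives of $H$, evaluated at $(u^*(z),v^*(z))$. They are radial functions of~$z$, bounded by~$K$. Taylor's theorem gives
\[
 H(u,v)-H(u^*,v^*)=h_1\cdot(u-u^*)+h_2\cdot(v-v^*)+\mathcal R,
\]
with $|\mathcal R|\le CK(\delta(A)+\delta(B)+\delta(B'))^2$. The remainder vanishes unless $u-v\ge p/2$ or $u^*-v^*\ge p/2$. Each of these functions has integral $am$, so $\mathcal R$ is supported on a set of measure at most $4am/p$.

Writing $f_X=\id_X-\id_{X^*}$ again, we have
\[
 \int h_1\cdot(u-u^*)=\int f_A\cdot(h_1*\id_{B'^*})+\int f_{B'}\cdot(h_1*\id_{A^*})+\int h_1\cdot(f_A*f_{B'}).
\]
The convolution of $h_1$ with either ball is radial, bounded by $CK$ and $CK$-Lipschitz. So \eqref{e:radial} bounds the first two integrals by $CK(Q(A)+Q(B'))$, while the third is at most $K\delta(A)\delta(B')$. The term involving $h_2$ is treated identically, with $B$ in place of~$B'$. Using \eqref{e:Qdelta}, we conclude that
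\begin{equation}\label{e:cross}
 \int G(u,v)-\int G(u^*,v^*)\le CK\big(Q(A)+Q(B)+Q(B')\big).
\end{equation}

Finally, $(1-2t)/(1-t)\le1-t$ for $0\le t<1$, so \eqref{e:w} shows that $K/w\le C(1-p/4v_1)^{n-2}$. The proposition now follows from \eqref{e:split}--\eqref{e:cross}.
\end{proof}

\section{Derivation of Theorem~\ref{main_dil}}\label{s:dil}

We first check that any pair that does at least as well as the balls satisfies the hypotheses of Proposition~\ref{main_tool}. The argument is the same for both kinds of shell. Let $B'$ denote $B+\eps D$ or $(1+\eps)B$ as appropriate, let $N=B'\setminus B$, and let $N_0$ be the corresponding shell of~$B^*$. Then $|N|\ge|N_0|$, by the Brunn--Minkowski inequality.

\begin{lem}\label{reduction}
 In the setting of Theorem~\ref{main_par} or Theorem~\ref{main_dil}, there are positive constants $n_1$, $V$ and $p$ such that the following holds. If $n\ge n_1$ and $\En(A,N)\le\En(A^*,N_0)$, then $|N|\le V$, and both $(A,B,B')$ and $(A^*,B^*,B'^*)$ are $p$-separated.
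\end{lem}
\begin{proof}
In the dilation case we may apply a volume-preserving linear map so that $cD\subseteq B\subseteq CD$. This follows from John's theorem, as the centroid of $B$ is at the origin. So in both cases $B+tD\subseteq B'$ for some constant $t>0$.

Put $V=2|A^*+N_0|$, so that $\En(A,N)\le V/2$. Let $q=\id_A*\id_N/|N|$ and $q_0=\max q$. Since $\int q=a$, formula \eqref{e:formula} gives
\[
 \En(A,N)=\int q\sum_{k=0}^{n-1}(1-q)^k\ge a\sum_{k=0}^{n-1}(1-q_0)^k.
\]
If $q_0\le a/V$ then this is at least $V(1-(1-a/V)^n)$, which exceeds $V/2$ for large~$n$. So $q_0>a/V$. As $q_0\le a/|N|$, it follows that $|N|<V$. It also follows that some translate of $-A$ meets $B'$ in volume at least $a|N_0|/V$.

We claim that
\begin{equation}\label{e:density}
 |A\cap(x+rD)|\ge cr^d\qquad\text{for all }x\in A\text{ and }0<r\le1.
\end{equation}
This is clear if $A$ is thick, so let $A$ be convex. The set $B'$ is covered by at most $C$ balls of radius~$C$. In the parallel case, to see this, take a maximal subset of $B$ with pairwise distances greater than~$2\eps$. The $\eps$-balls about its points are disjoint subsets of $B'$, and the $3\eps$-balls cover~$B'$. Hence $A$ contains a convex set of volume at least $c$ and diameter at most~$C$, and therefore a ball of radius~$c$. Being convex of volume~$a$, the set $A$ has diameter at most~$C$. Shrinking $A$ towards $x$ now gives \eqref{e:density}.

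Suppose that $z-A$ meets both $B$ and the complement of~$B'$. As it is connected, it contains a point at distance $t/2$ from~$B$. The ball of radius $\min(1,t/3)$ about this point lies in $N$, so $|(z-A)\cap N|\ge c$ by \eqref{e:density}. The same argument applies to the three balls, since $B^*+tD\subseteq B'^*$ by the Brunn--Minkowski inequality.
\end{proof}

From now on we take $v_0=\min(a,b,|N_0|)$ and $v_1=a+b+V$, and we decrease $p$ if necessary so that $p<v_0$.

\begin{proof}[Proof of Theorem~\ref{main_dil}]
Homothetic ellipsoids give equality, by linear invariance. Conversely, let $n$ be large and suppose that $\En(A,N)\le\En(A^*,N_0)$. We must show that $A$ and $B$ are homothetic ellipsoids.

Write $\Delta=\Delta(A,B')$. By Theorem~\ref{Christ}, after applying a volume-preserving linear map and translating $A$, we have
\[
 \delta(A)\le C\Delta^{1/2}\qquad\text{and}\qquad|B'\sdiff(B'^*+y)|\le C\Delta^{1/2}
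\]
for some~$y$. We claim that $\delta(B')\le C\Delta^{1/2}$. This is trivial unless $\Delta$ is small. If $\Delta$ is small then the convex body $B'$ contains $y+\frac12B'^*$, and so lies within distance $C$ of~$y$. Since its centroid is the origin,
\[
 |B'|\,|y|=\Big|\int_{B'}(x-y)\,dx-\int_{B'^*+y}(x-y)\,dx\Big|\le C\Delta^{1/2},
\]
and the claim follows.

Lemma~\ref{upgrade} now gives $Q(A)+Q(B')\le C\Delta$, and $Q(B)\le Q(B')$ by scaling. Here $B'^*\setminus B^*=N_0$, so Lemma~\ref{reduction} and Proposition~\ref{main_tool} yield
\[
 0\ge\En(A,N)-\En(A^*,N_0)\ge w(1-C\omega_n)\Delta.
\]
For large $n$ this forces $\Delta=0$, and hence $\delta(A)=\delta(B')=0$. Each of $A$ and $B'$ is compact and has positive measure in every neighbourhood of each of its points. So in the new coordinates both are balls.
\end{proof}

\section{Derivation of Theorem~\ref{main_par}}\label{s:par}

Two new points arise for parallel shells. The volume of $B'=B+\eps D$ is no longer fixed, and $B$ is no longer a scaled copy of~$B'$. Write $\alpha=r_A$, $\beta=r_B$ and $R_0=\beta+\eps$, and let
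\[
 \eta=|B'|-|R_0D|=|N|-|N_0|.
\]
Throughout this section we assume that $0\le\eta\le V$, as Lemma~\ref{reduction} allows. A larger shell is sampled more sparsely, so we must check that it really is a disadvantage.

\begin{lem}\label{monotone}
 For all large $n$ we have $\En(A^*,B'^*\setminus B^*)\ge\En(A^*,N_0)+c\eta$.
\end{lem}
\begin{proof}
For $R$ between $R_0$ and the radius of a ball of volume $|R_0D|+V$, let
\[
 m(R)=|RD\setminus\beta D|,\qquad q=\id_{A^*}*\id_{RD\setminus\beta D}/m(R),\qquad e(R)=\int1-(1-q)^n.
\]
The function $e$ is Lipschitz, and it suffices to show that $e'\ge c$ almost everywhere. Let $\sigma(z)$ be the area of the part of the sphere $\partial(RD)$ that lies in $z-A^*$. Then
\[
 e'=\int n(1-q)^{n-1}\frac{\sigma}{m}-\frac{m'}{m}\int nq(1-q)^{n-1}.
\]

The second integrand is at most~$1$, and it vanishes unless $\beta-\alpha<|z|<R+\alpha$. On this region $q$ is positive, and it is jointly continuous in $R$ and~$z$. So for each $\gamma>0$ we have $q\ge c_\gamma>0$ whenever $\beta-\alpha+\gamma\le|z|\le R+\alpha-\gamma$. The second integral is therefore at most $C\gamma+Cn(1-c_\gamma)^{n-1}$. Thus it tends to $0$ as $n\to\infty$, uniformly in~$R$.

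In the first integral we keep only the layer $R+\alpha-\eps/2<|z|<R+\alpha$. There $z-A^*$ misses $\beta D$, so $mq=|(z-A^*)\cap RD|$. The radial derivative of this volume is the flux of a unit vector through a surface of area~$\sigma$, so $\sigma/m\ge|\partial_rq|$. Along each ray across the layer, $q$ falls from a value at least $c$ to~$0$. Hence the first integral is at least $c(1-(1-c)^n)$, and the lemma follows.
\end{proof}

\begin{lem}\label{transfer}
 We have $Q(B)\le C(Q(B')+\eta)$.
\end{lem}
\begin{proof}
The radii of $R_0D$ and $B'^*$ differ by at most $C\eta$, so
\[
 S:=\int_{B'\sdiff R_0D}\min\big(1,\big||x|-R_0\big|\big)\,dx\le Q(B')+C\eta.
\]
Consider the injective map $T(x)=x+\eps x/|x|$ on $\R^d\setminus\{0\}$. It sends $B\setminus\{0\}$ into $B'$, and its Jacobian is $J(x)=(1+\eps/|x|)^{d-1}\ge1$. Put $\lambda(x)=\min(1,||x|-\beta|)$ and $J_0=(1+\eps/\beta)^{d-1}$, and note that $|J-J_0|\le C\lambda J$. Let
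\[
 O=B\setminus B^*\qquad\text{and}\qquad I=\{x\in B^*\setminus\{0\}:T(x)\notin B'\}\subseteq B^*\setminus B.
\]
Then $T$ maps $O$ into $B'\setminus R_0D$, and it maps $I$ onto $R_0D\setminus(B'\cup\eps D)$. Since $|T(x)|-R_0=|x|-\beta$, we get
\[
 \int_{O\cup I}\lambda\le\int_{O\cup I}\lambda J\le S.
\]
Also $|\eps D\setminus B'|\le CS$, directly from the definition of~$S$. Therefore
\[
 J_0|O|\le|B'\setminus R_0D|+CS=|R_0D\setminus B'|+\eta+CS\le J_0|I|+\eta+CS.
\]
As $|B^*\setminus B|=|O|$, the part of $B\sdiff B^*$ outside $O\cup I$ has measure at most $C(S+\eta)$. Thus $Q(B)\le C(S+\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_par}]
Balls give equality, by translation invariance. Conversely, let $n$ be large and suppose that $\En(A,N)\le\En(A^*,N_0)$, so that Lemma~\ref{reduction} applies. Write $\Delta=\Delta(A,B')$.

By Theorem~\ref{FMM} we may translate $B$ so that $\delta(B)\le C\eta^{1/2}$. Then also $\delta(B')\le C\eta^{1/2}$. Indeed, this is trivial unless $\eta$ is small. If $\eta$ is small then $B'\cap B'^*$ contains $(B\cap B^*)+\eps D$, which by the Brunn--Minkowski inequality has volume at least $|R_0D|-C\eta^{1/2}$.

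Let $M$, $x$ and $y$ be given by Theorem~\ref{Christ} for the pair $(A,B')$. Then
\[
 |(MB'^*+y)\sdiff B'^*|\le C(\Delta+\eta)^{1/2}.
\]
Two origin-symmetric convex bodies overlap most when they are concentric, so the same bound holds with $y=0$. By scaling, $|MA^*\sdiff A^*|\le C(\Delta+\eta)^{1/2}$. After translating $A$ by $-x$, we therefore have $\delta(A)\le C(\Delta+\eta)^{1/2}$. Lemmas~\ref{upgrade} and~\ref{transfer} now give
\[
 Q(A)+Q(B)+Q(B')\le C(\Delta+\eta).
\]
Combining this with Proposition~\ref{main_tool} and Lemma~\ref{monotone}, we find that for large $n$
\[
 0\ge\En(A,N)-\En(A^*,N_0)\ge c\eta+w\big(\Delta-C\omega_n(\Delta+\eta)\big)\ge\tfrac12c\eta+\tfrac12w\Delta.
\]
So $\eta=\Delta=0$, and hence $\delta(A)=\delta(B)=0$. By \eqref{e:density}, $A$ is a ball. The compact set $B$ contains $B^*$, and any further point would make $\eta$ positive. Thus $B$ is a ball too.
\end{proof}

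\section{When balls are not best}\label{s:ex}

For fixed $A$ and $n$, the volume of $A+\{x_1,\dots,x_n\}$ is a bounded continuous function of the points. Its expectation is therefore continuous under weak convergence of their distribution.

\begin{proof}[Proof of Theorem~\ref{examples}]
(i) Fix a point $x$ outside $B^*$, and let $U$ be the ball of radius $\eps^{1/2d}$ about~$x$. Let $B=B^*\cup F$, where $F$ is a finite subset of $U$ with $U\subseteq F+\eps D$. The part of $\Npar(B)$ near $x$ has volume at least $c\eps^{1/2}$, and the rest has volume $O(\eps)$. So as $\eps\to0$ the sampling measure tends to a point mass, and $\En(A^*,\Npar(B))\to a$. For $B^*$ itself the sampling measure tends to the uniform measure on a sphere, and the limit is greater than~$a$.

(ii) Let $B$ be a centred cube of side~$\ell$, and let $A=[0,2d\ell]^{d-1}\times[0,t]$ have volume~$a$. In the limit $\eps\to0$, the points are uniform on~$\partial B$. With probability $1/(4d^2)$ the first two lie on the top facet, in which case the two translates of $A$ overlap in volume at least $(1-1/2d)^{d-1}a\ge a/2$. So the limiting expectation is at most $na-a/(8d^2)$. For balls it is at least $na-\binom n2a\theta$, where $\theta$ is the probability that two random points of $\partial B^*$ are within distance~$2r_A$. As $\theta\to0$ when $a\to0$, it is enough to take $a$ small and then $\eps$ small.

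(iii) The closure of $N=\Ndil(B)$ is a frustum, which is convex. If $A$ is homothetic to it, then $\En(A,N)\le|A+N|=(a^{1/d}+|N|^{1/d})^d$ for all~$n$. On the other hand $\En(A^*,N_0)\to|A^*+N_0|$. This limit is strictly larger, by the equality case of the Brunn--Minkowski inequality, since $|N_0|=|N|$ and the closure of $N_0$ is not convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unrestricted}]
The set $N=\Ndil(B)$ has volume at least $m=((1+\eps)^d-1)b$. Uniform measure on $N$ is an average of uniform measures on subsets of volume~$m$: take a measure-preserving map from $N$ to a circle of length $|N|$, and pull back the arcs of length~$m$. The integrand in \eqref{e:formula} is a concave function of the sampling measure. So Jensen's inequality and \eqref{e:BBLT} give $\En(A,N)\ge\En(A^*,U)$.

Place $U$ so far from the origin that the balls $(1+\eps)^{-k}U$, $k\ge0$, are disjoint, and let
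\[
 B=\{0\}\cup\bigcup_{k\ge1}(1+\eps)^{-k}U.
\]
Then $|B|=b$ and $\Ndil(B)=U$, so the bound is attained. Finally, $\Ndil(B^*)$ has volume $m$ and does not agree almost everywhere with an ellipsoid. By Theorem~\ref{Christ}, $\Delta_s(A^*,\Ndil(B^*))>0$ for all small $s>0$. For $n\ge2$, strict inequality follows from \eqref{e:layer} with $F(t)=(1-t/m)^n-1$ on $[0,m]$.
\end{proof}

Another question in~\cite{BBLT} replaces each random point of $B$ by a unit interval, centred at that point and with an independent uniformly random direction. Here too the round answer can be wrong.

\begin{prop}\label{needles}
 In the plane, there are $n$ and areas for $A$ and $B$ such that discs do not minimize the expected area of the sum of $A$ with the union of $n$ such intervals.
\end{prop}
\begin{proof}
Let $K$ be a convex body of area $\pi$, and take $A=tK$, $B=t^2D$ and $n=\lceil3/t\rceil$, with $t\to0$. A point with polar coordinates $(r,\theta)$, where $0<r<1/2$, lies in the sum of $A$ with one random interval with probability $(1+o(1))\,tW(\theta)/(\pi r)$. Here $W(\theta)$ is the width of $K$ perpendicular to the direction~$\theta$. A point with $r>1/2$ is not covered once $t$ is small. By bounded convergence, the expected area tends to
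\[
 \int_0^{2\pi}f\big(\log(W(\theta)/2)\big)\,d\theta,\qquad\text{where }f(x)=\int_0^{1/2}\big(1-e^{-\xi e^x}\big)r\,dr\ \text{ and }\ \xi=\frac6{\pi r}.
\]
For an ellipse with semi-axes $e^{\pm s}$, suitably aligned, we have $\log(W/2)=s\cos2\theta+s^2\sin^22\theta+O(s^3)$. So the limit exceeds its value for the disc by
\[
 \frac\pi2s^2\big(2f'(0)+f''(0)\big)+O(s^3)=\frac\pi2s^2\int_0^{1/2}\xi(3-\xi)e^{-\xi}\,r\,dr+O(s^3).
\]
As $\xi\ge12/\pi>3$, this is negative for small $s\ne0$.
\end{proof}

\section{Note on sampling from the boundary itself}\label{s:cone}

Let $B$ be a convex body of volume $b$ with the origin in its interior, and let $\nu(x)$ be its outer unit normal. As $\eps\to0$, uniform measure on $\Ndil(B)$ tends to the \emph{cone measure} $\mu$, which has density $\langle x,\nu(x)\rangle/(db)$ on~$\partial B$. Our method gives nothing uniform in this limit. For a fixed smooth pair, however, a calculation of the kind made in~\cite{SW} shows that the answer persists.

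\begin{prop}\label{cone}
 Let $B$ be a convex body with centroid at the origin and with $C^2$ boundary of positive Gauss curvature~$K$. Let $A$ be a convex body with $|A|>|B|$, and suppose that $A$ and $B$ are not homothetic ellipsoids. Choose $n$ points independently according to cone measure. Then for all large $n$, depending on $A$ and $B$, the expected volume of their sum with $A$ is strictly larger than it is for $A^*$ and~$B^*$.
\end{prop}
\begin{proof}
Let $q(z)=\mu(z-A)$. For $z$ in the interior of $A+B$, the interior of $z-A$ meets $B$ but cannot be contained in it, and so meets~$\partial B$. Hence $q$ is bounded below on compact subsets of the interior of $A+B$. The expected volume is $|A+B|-\int_{A+B}(1-q)^n$, and it tends to $|A+B|$. By the equality case of the Brunn--Minkowski inequality, we may therefore assume that $A=\lambda B$ with $\lambda>1$.

Write a point near the boundary of $A+B$ as $z=(1+\lambda)x-h\nu(x)$, with $x\in\partial B$ and $h>0$ small. Any point of $\partial B\cap(z-A)$ is within $O(h^{1/2})$ of~$x$. A point of $\partial B$ at tangential displacement $\xi$ from $x$ lies in $z-A$ when
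\[
 (1+1/\lambda)\,\mathrm{II}_x(\xi,\xi)/2+o(|\xi|^2)\le h,
\]
where $\mathrm{II}_x$ is the second fundamental form. Thus, uniformly in $x$,
\[
 q(z)=(c_1+o(1))\,\langle x,\nu\rangle K^{-1/2}h^{(d-1)/2}.
\]
Integrating over $h$ and then over $x$, we get
\[
 \int_{A+B}(1-q)^n=(c_2+o(1))\,n^{-2/(d-1)}\int_{\partial B}K^{1/(d-1)}\langle x,\nu\rangle^{-2/(d-1)},
\]
where $c_1,c_2>0$ depend only on $d$, $b$ and~$\lambda$. Now $\int_{\partial B}\langle x,\nu\rangle=db$ and $\int_{\partial B}K\langle x,\nu\rangle^{-d}=d|B^\circ|$, where $B^\circ$ is the polar body. By H\"older's inequality, the last integral in the display is at most $d\,b^{(d-2)/(d-1)}|B^\circ|^{1/(d-1)}$, with equality for the ball. The Blaschke--Santal\'o inequality (see~\cite{Sch}) says that a convex body with centroid at the origin satisfies $|B^\circ|<|(B^*)^\circ|$ unless it is an ellipsoid. This completes the proof.
\end{proof}

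\section{Open problems}

The main question left is whether Theorems~\ref{main_par} and~\ref{main_dil} hold for all measurable~$A$. We used the hypothesis on $A$ to ensure that a translate cannot straddle the shell cheaply. The difficulty is already present when $n=\infty$. Is it true that $|A+\partial B|\ge|A^*+\partial B^*|$ for every compact set $A$ and every convex body $B$ in $\R^d$, $d\ge2$? For connected $A$ this follows from the Brunn--Minkowski inequality, applied to $A+B$ and to the set of $z$ with $z-A\subseteq B$.

It would also be good to know how $n_0$ depends on~$\eps$. For parallel shells it must tend to infinity as $\eps\to0$, by Theorem~\ref{examples}(i). For dilation shells we see no such obstruction once $a$ and $b$ are fixed. Can $n_0$ be taken independent of~$\eps$? This would give a uniform version of the inequality in Proposition~\ref{cone}.

Finally, the shell problem is also posed in~\cite{BBLT} for the torus. Bands need not have the smallest neighbourhoods there, so we expect the optimal shapes to depend on the volumes.

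\begin{thebibliography}{11}

\bibitem{AFS}
Artstein-Avidan, S., T. Falah and B.A. Slomka,
Boundary restricted Brunn--Minkowski inequalities,
\texttt{arXiv:2306.15293} (2023).

\bibitem{BBLT}
Balister, P., B. Bollob\'as, I. Leader and M. Tiba,
Random translates in Minkowski sums,
\texttt{arXiv:2309.00103} (2023).

\bibitem{Chr}
Christ, M.,
A sharpened Riesz--Sobolev inequality,
\texttt{arXiv:1706.02007} (2017).

\bibitem{FMM}
Figalli, A., F. Maggi and C. Mooney,
The sharp quantitative Euclidean concentration inequality,
\texttt{arXiv:1601.04100} (2016).

\bibitem{FLZ}
Fradelizi, M., Z. L\'angi and A. Zvavitch,
Volume of the Minkowski sums of star-shaped sets,
\texttt{arXiv:1910.06146} (2019).

\bibitem{Gard}
Gardner, R.J.,
The Brunn--Minkowski inequality,
\emph{Bull. Amer. Math. Soc.} \textbf{39} (2002) 355--405.

\bibitem{Gro}
Groemer, H.,
On the mean value of the volume of a random polytope in a convex set,
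\emph{Arch. Math.} \textbf{25} (1974) 86--90.

\bibitem{PP}
Paouris, G. and P. Pivovarov,
Randomized isoperimetric inequalities,
\texttt{arXiv:1607.00519} (2016).

\bibitem{Riesz}
Riesz, F.,
Sur une in\'egalit\'e int\'egrale,
\emph{J. London Math. Soc.} \textbf{5} (1930) 162--168.

\bibitem{Sch}
Schneider, R.,
\emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd ed., Cambridge University Press (2014).

\bibitem{SW}
Sch\"utt, C. and E. Werner,
Polytopes with vertices chosen randomly from the boundary of a convex body,
in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. \textbf{1807}, Springer (2003) 241--422.

\end{thebibliography}
\end{document}
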